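\documentclass[10pt]{amsart}
\usepackage{enumerate,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Ss}{\mathbb S}
\newcommand{\W}{\mathscr W}
\newcommand{\E}{\mathscr E}
\newcommand{\Hh}{\mathscr H}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Approximation up to the boundary: a short proof]
{A Short Proof of Approximation up to the Boundary
for Homeomorphisms of Finite Energy}
\author{Claude}
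\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaniec, Kovalev and Onninen proved that a $\W^{1,2}$-homeomorphism of a
finitely connected Jordan domain onto an inner chordarc domain is a uniform and
strong limit of homeomorphisms between the closures. The approximating maps can
retain the original values on a compact boundary set where these values are
distinct. We give a short proof of the full theorem. A thin boundary ring is
uniformized by a flat cylinder, and the map is replaced there by one that sends
horizontal circles to horizontal circles. Its injectivity follows from the
minimum principle for a single harmonic function. Neither the
Rad\'o--Kneser--Choquet theorem nor the Douglas integral is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X,\Y\subset\C$ be finitely connected Jordan domains, that is, bounded
domains whose boundaries are made of finitely many disjoint Jordan curves. The
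Dirichlet energy of a mapping $h$ on an open set $\Omega$ is
\[
\E_\Omega[h]=\iint_\Omega |Dh|^2\dd x\dd y,\qquad |Dh|^2=|h_x|^2+|h_y|^2 .
\]
A homeomorphism of $\X$ onto $\Y$ with finite energy is continuous up to the
boundary~\cite{IO1}, but it may collapse boundary arcs to points. Iwaniec,
Kovalev and Onninen~\cite[Theorem~1.1]{IKO} showed that an arbitrarily small
perturbation undoes the collapse when $\Y$ is inner chordarc
(Definition~\ref{ICA}). Our purpose is to give a simpler proof of their result.

\begin{theorem}\label{Main}
Suppose that $h\in\W^{1,2}(\X,\C)$ is a homeomorphism of $\X$ onto $\Y$, and
that $\Y$ is inner chordarc. Then $h$ extends continuously to $\overline\X$, and
there are homeomorphisms $h_k$ of $\overline\X$ onto $\overline\Y$ with the
following properties.
\begin{enumerate}[(a)]
\item $h_k\to h$ uniformly on $\overline\X$ and in the norm of $\W^{1,2}(\X)$.
\item On each compact subset of $\X$, all but finitely many $h_k$ coincide
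with $h$.
\item Given a compact set $\mathfrak X\subset\partial\X$ on which $h$ is
injective, one can arrange that $h_k=h$ on $\mathfrak X$ for every $k$.
\end{enumerate}
\end{theorem}

The theorem belongs to the circle of questions around the Ball--Evans
approximation problem~\cite{Ba}. For planar open sets that problem was solved
in~\cite{IKO1} for $1<p<\infty$ and in~\cite{HP} for $p=1$. Iwaniec and
Onninen~\cite{IO2} went on to approximate monotone Sobolev mappings. Their
approximants keep the given boundary values, and for injectivity on the boundary
they refer back to~\cite{IKO}. We know of no proof of Theorem~\ref{Main} other
than the original one.

That proof cuts small circular segments off the flattened target, with corners
at points that have a single preimage. It replaces $h$ by a harmonic map over
each segment, using the Rad\'o--Kneser--Choquet theorem, and then perturbs the
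boundary values. The energy of the perturbed map is controlled through the
Douglas integral, by a two-point inequality whose proof has three cases and
involves the geometry of the corners.

We treat a whole boundary ring at once. In conformal coordinates it is a flat
cylinder, which has no corners and is invariant under horizontal translation.
The new map has the form
\[
x+iy\longmapsto U(x+iy)+icy,\qquad U\ \text{harmonic},
\]
and it is injective because $U(z+s)-U(z)>0$ for $s>0$, by the minimum principle.
The perturbation of the boundary values is written as the trace of an explicit
function whose energy is finite by the chain rule. Finally, it suffices to bound
the energy on the ring up to a constant factor, because $h$ has little energy
there. Beyond textbook facts on Sobolev, harmonic and conformal maps, we quote
only V\"ais\"al\"a's parametrization of inner chordarc domains, which serves to
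flatten $\partial\Y$. The continuous extension of $h$ is obtained along the way.

Three ingredients are taken from~\cite{IKO}: the use of V\"ais\"al\"a's theorem,
harmonic replacement in a boundary layer of small energy, and the formula for the
perturbed boundary values, see~\eqref{gap}. Harmonic maps of the form $U+icy$ are
familiar in the half-plane, see for instance~\cite{KP}, and they are related to
the shear construction of Clunie and Sheil-Small~\cite{CS}.
Lemmas~\ref{glue}--\ref{boundary} are classical in substance, the last being a
form of the Courant--Lebesgue lemma~\cite{Cou}. We include their proofs.

\section{Preliminaries}

\subsection{Periodic Strips}
For $a>0$ put $\Ss_a=\{x+iy\colon 0<y\le a\}$. The lines $\R$ and $\R+ia$ are
the \emph{base} and the \emph{top} of the closed strip $\overline\Ss_a$. A
function $f$ on a strip has \emph{degree one} if $f(z+1)=f(z)+1$. If $f$ is
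$1$-periodic or of degree one, and is locally of class $\W^{1,2}$ in the open
strip, we write
\[
E[f]=\int_0^a\!\!\int_0^1|Df|^2\dd x\dd y .
\]
A \emph{chart} is a continuous map $\overline\Ss_a\to\C$ under which two points
have the same image exactly when they differ by an integer. Thus a chart is an
embedding of the compact cylinder $\overline\Ss_a/\Z$.

A ring domain $R$ bounded by two disjoint Jordan curves can be mapped conformally
onto a round annulus, and the map extends to a homeomorphism of the
closures~\cite[Chapter~15]{Con}. Hence, for some $a>0$, there is a chart of
$\overline\Ss_a$ onto $\overline R$ which is conformal in the open strip and
takes the base to whichever boundary curve we prescribe.

\subsection{Truncation}
For a continuous real function $g\in\W^{1,2}_{\rm loc}$ and $\varepsilon>0$, let
$g_\varepsilon=\sgn g\cdot\max(|g|-\varepsilon,0)$. Recall that
$\nabla g_\varepsilon=\mathbf 1_{\{|g|>\varepsilon\}}\nabla g$ almost everywhere,
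and that $\nabla g=0$ almost everywhere on $\{g=0\}$.

\begin{lemma}\label{glue}
Let $R\subset\X$ be open. If $g\colon\X\to\C$ is continuous, vanishes outside
$R$ and belongs to $\W^{1,2}(R)$, then $g\in\W^{1,2}(\X)$ and $\E_\X[g]=\E_R[g]$.
\end{lemma}

\begin{proof}
We may take $g$ real. Then $g_\varepsilon$ vanishes near every point of
$\X\setminus R$, so it lies in $\W^{1,2}(\X)$. As $\varepsilon\to0$ we have
$g_\varepsilon\to g$ and $\nabla g_\varepsilon\to\mathbf 1_R\nabla g$ in
$L^2(\X)$.
\end{proof}

\begin{lemma}[Dirichlet principle]\label{Dirichlet}
Let $f\colon\overline\Ss_a\to\R$ be continuous and of degree one, with
$E[f]<\infty$. There is a continuous function $U\colon\overline\Ss_a\to\R$ of
degree one, harmonic in the open strip and equal to $f$ on the base and the top,
such that $E[U]\le E[f]$.
\end{lemma}

\begin{proof}
The cylinder $\overline\Ss_a/\Z$ is conformally an annulus. Let $U-x$ solve the
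Dirichlet problem on it with boundary values $f-x$, and put $g=f-U$. Since
$g_\varepsilon$ has compact support in the open cylinder,
$\iint\nabla U\cdot\nabla g_\varepsilon=0$. This identity and the
Cauchy--Schwarz inequality give, over one period,
\[
\iint_{\{|g|>\varepsilon\}}|\nabla U|^2\le\iint_{\{|g|>\varepsilon\}}|\nabla f|^2 .
\]
Let $\varepsilon\to0$, and note that $\nabla U=\nabla f$ almost everywhere on
$\{g=0\}$.
\end{proof}

\subsection{Homeomorphisms of Strips}
Let $\Hh(a,b)$ be the class of homeomorphisms $F=u+iv$ of $\Ss_a$ onto $\Ss_b$
of degree one with $E[F]<\infty$. Such a map takes the top onto the top. Also
$v\to0$ as $y\to0$, because $F$ induces a homeomorphism of $\Ss_a/\Z$ onto
$\Ss_b/\Z$. For $x\in\R$ we denote by $\Delta(x,r)$ the half-disk
$\{z\colon|z-x|<r,\ \operatorname{Im}z>0\}$.

\begin{lemma}\label{boundary}
Let $F\in\Hh(a,b)$ and $E[F]\le M$. For each $0<\varepsilon<b$ there is
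$r\in(0,a)$, depending only on $\varepsilon$, $a$ and $M$, such that
\begin{equation}\label{osc}
\diam F(\Delta(x,r))\le2\varepsilon\qquad\text{for all }x\in\R .
\end{equation}
Consequently, $F$ extends continuously to $\overline\Ss_a$. Its restriction
$\varphi$ to the base is real and nondecreasing.
\end{lemma}

\begin{proof}
Put $r_0=\min(a,1/2)$ and $r=r_0\exp(-2\pi M/\varepsilon^2)$. Let $\lambda(\rho)$
be the length of the image of the open upper semicircle $C_\rho$ with center $x$
and radius $\rho$. By the Cauchy--Schwarz inequality,
\[
\int_r^{r_0}\lambda(\rho)^2\,\frac{\dd\rho}{\rho}
\le\pi\iint_{\Delta(x,r_0)}|DF|^2\le\pi M .
\]
Hence $\lambda(\rho)<\varepsilon$ for some $\rho\in(r,r_0)$. The curve
$F(C_\rho)$ then has an endpoint $\xi\in\R$ and lies in
$\Delta(\xi,\varepsilon)$. The set $\Ss_b\setminus\Delta(\xi,\varepsilon)$ is
connected and contains the top. Its preimage has the same two properties and
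misses $C_\rho$, so it misses $\Delta(x,\rho)$. Thus
$F(\Delta(x,\rho))\subset\Delta(\xi,\varepsilon)$. This proves~\eqref{osc}, and
with it the existence of the extension.

For $\xi\in\R$, the fiber $\varphi^{-1}(\xi)$ is the intersection of the closures
of the sets $F^{-1}(\Delta(\xi,\varepsilon))$, $0<\varepsilon<b$. These closures
are nested and connected, and they are compact since $F(z)-z$ is bounded. So
every fiber of $\varphi$ is connected. By the intermediate value theorem
$\varphi$ is monotone, and having degree one, it is nondecreasing.
\end{proof}

\subsection{Inner Chordarc Domains}

\begin{definition}\label{ICA}
We call $\Y$ \emph{inner chordarc} if, for some constant $C$, whenever an open
Jordan arc $\gamma\subset\Y$ has both endpoints on one component of $\partial\Y$,
they can be joined in that component by an arc of length at most
$C\operatorname{length}(\gamma)$.
\end{definition}

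\begin{theorem}[V\"ais\"al\"a~\cite{Va}]\label{Vaisala}
Let $\Omega$ be a simply connected inner chordarc Jordan domain. There are
$L\ge1$ and a homeomorphism $\Psi$ of the closed unit disk onto
$\overline\Omega$ which is locally $L$-bi-Lipschitz in the open disk.
\end{theorem}

This provides coordinates near each component $\Upsilon$ of $\partial\Y$. After
an inversion, which is bi-Lipschitz on $\overline\Y$, we may assume that
$\Upsilon$ is the outer boundary. Let $\Omega$ be the domain inside $\Upsilon$.
Each point of $\Upsilon$ is cut off by arbitrarily short circular crosscuts of
$\Y$, so it is interior to an arc of finite length. Thus $\Upsilon$ is
rectifiable. A crosscut of $\Omega$ either lies in $\Y$ or has length at least
$\dist(\Upsilon,\partial\Y\setminus\Upsilon)$. Therefore $\Omega$ is inner
chordarc, and Theorem~\ref{Vaisala} applies to it.

For a small constant $c>0$ put $\Phi(x+iy)=\Psi\big((1-cy)e^{2\pi ix}\big)$.
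Undoing the inversion and enlarging $L$, we obtain a chart
\begin{equation}\label{collar}
\Phi\colon\overline\Ss_1\to\overline\Y,\qquad
\Phi(\R)=\Upsilon,\qquad\Phi(\Ss_1)\subset\Y,
\end{equation}
which is locally $L$-bi-Lipschitz in the open strip. Its image, the \emph{collar}
of $\Upsilon$, is a neighborhood of $\Upsilon$ in $\overline\Y$. We fix disjoint
collars, one for each component, with a common constant $L$. The hypothesis on
$\Y$ will not be used again.

\section{Proof of Theorem~\ref{Main}}

Being a homeomorphism, $h$ pairs each component $\Upsilon$ of $\partial\Y$ with a
component $\Gamma$ of $\partial\X$, in the sense that $z\to\Gamma$ if and only if
$h(z)\to\Upsilon$. The same construction is carried out for every pair, so we
describe it for one. Steps I--III reduce the theorem to a statement about strips,
which is proved in Steps IV and V.

\medskip
\textbf{Step I.} (\textit{Passing to a strip}).
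For $0<\delta\le1$ let
\[
R_\delta=h^{-1}\big(\Phi(\{0<y<\delta\})\big),\qquad
\gamma_\delta=h^{-1}\big(\Phi(\R+i\delta)\big).
\]
Then $R_\delta$ is a ring domain bounded by the Jordan curves $\Gamma$ and
$\gamma_\delta$, and $R_\delta\cup\Gamma$ is a neighborhood of $\Gamma$ in
$\overline\X$. Take a conformal chart $\chi$ of $\overline\Ss_a$ onto
$\overline R_\delta$ with $\chi(\R)=\Gamma$; here $a$ and $\chi$ depend on
$\delta$. The maps $\chi|_{\Ss_a}$ and $\Phi|_{\Ss_\delta}$ are universal
coverings of $R_\delta\cup\gamma_\delta$ and of its image under $h$. So $h$
lifts to a homeomorphism $F$ of $\Ss_a$ onto $\Ss_\delta$ with
\begin{equation}\label{lift}
\Phi\circ F=h\circ\chi,\qquad F(z+1)=F(z)\pm1 .
\end{equation}
Replacing $\chi(z)$ by $\chi(-\bar z)$ if necessary, we make the sign positive.
Conformal and anticonformal changes of variable preserve energy, so
\begin{equation}\label{EF}
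E[F]\le L^2\,\E_{R_\delta}[h].
\end{equation}
Thus $F\in\Hh(a,\delta)$. By Lemma~\ref{boundary}, $F$ extends continuously to
the base. Hence $h$ extends continuously to $\Gamma$, and~\eqref{lift} holds on
the closed strip.

Now let $\mathfrak X$ be as in (c), possibly empty, and put
$K=\R\cap\chi^{-1}(\mathfrak X)$. This set is closed and $K+1=K$. Moreover, $F$
is injective on $K$. Indeed, if $x,x'\in K$ and $F(x)=F(x')$, then
$\chi(x)=\chi(x')$. So $x-x'$ is an integer, and it equals $F(x)-F(x')=0$. The
following proposition therefore applies, with $b=\delta$.

\begin{proposition}\label{strip}
Let $F\in\Hh(a,b)$ be injective on a closed set $K\subset\R$ with $K+1=K$. Then
there is a homeomorphism $G$ of $\overline\Ss_a$ onto $\overline\Ss_b$, of degree
one, which agrees with $F$ on $K$ and on the top, and satisfies $E[G]\le2E[F]$.
\end{proposition}

\medskip
\textbf{Step II.} (\textit{The approximating homeomorphisms}).
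Define $h_\delta$ on $\overline R_\delta$ by
\[
h_\delta\circ\chi=\Phi\circ G .
\]
This is a homeomorphism of $\overline R_\delta$ onto $\Phi(\overline\Ss_\delta)$
which agrees with $h$ on $\gamma_\delta$ and on $\mathfrak X\cap\Gamma$. Do this
at every boundary component, and put $h_\delta=h$ on the rest of $\X$. The
resulting map is a continuous bijection of $\overline\X$ onto $\overline\Y$,
hence a homeomorphism. It agrees with $h$ on $\mathfrak X$. A compact subset of
$\X$ misses the rings once $\delta$ is small, since its image is compact in
$\Y$. Thus $h_{1/k}$, $k=1,2,\dots$, have properties (b) and (c).

\medskip
\textbf{Step III.} (\textit{Convergence}).
By Proposition~\ref{strip} and~\eqref{EF},
\[
\E_{R_\delta}[h_\delta]\le L^2E[G]\le2L^4\,\E_{R_\delta}[h].
\]
Lemma~\ref{glue}, applied to $h_\delta-h$, shows that $h_\delta\in\W^{1,2}(\X)$
and that
\begin{equation}\label{strong}
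\E_\X[h_\delta-h]\le(4L^4+2)\sum\E_{R_\delta}[h],
\end{equation}
where the sum runs over the boundary components. The rings decrease to the empty
set as $\delta\to0$, so the right side tends to $0$.

For uniform convergence we use the fixed chart
$\chi_1\colon\overline\Ss_{a_1}\to\overline R_1$ and the lift $F_1$ that Step~I
gives for $\delta=1$. Lift $h_\delta$ in the same chart, so that
$\Phi\circ H_\delta=h_\delta\circ\chi_1$ and $H_\delta=F_1$ on the top. The maps
$F_1$ and $H_\delta$ belong to $\Hh(a_1,1)$, and by~\eqref{strong} their energies
have a common bound. Given $0<\varepsilon<1$, a single radius $r$ therefore
serves in~\eqref{osc} for all of them. By (b), when $\delta$ is small we have
$H_\delta=F_1$ on $\{r/2\le y\le a_1\}$. Any other point $x+iy$ of $\Ss_{a_1}$
lies in $\Delta(x,r)$ together with $x+ir/2$. Hence
$|H_\delta-F_1|\le4\varepsilon$ throughout $\Ss_{a_1}$. Since $\Phi$ is uniformly
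continuous, $h_\delta\to h$ uniformly on $R_1$, and therefore on $\overline\X$.
With~\eqref{strong}, this gives (a).

It remains to prove Proposition~\ref{strip}.

\medskip
\textbf{Step IV.} (\textit{Making the boundary values strictly increasing}).
Write $F=u+iv$ and $\varphi=u|_\R$. If $K$ is empty, replace it by $\Z$. Fix
$x_0\in K$. To each \emph{gap} $I=(\alpha,\beta)$, that is, each component of
$\R\setminus K$, associate the interval $I^*=(\varphi(\alpha),\varphi(\beta))$.
The intervals $I^*$ are disjoint because $\varphi$ is nondecreasing, and nonempty
because $\varphi$ is injective on $K$. All the lengths $|I|$ and $|I^*|$ are at
most $1$. Define
\[
A(s)=\int_{\varphi(x_0)}^s\sum_I|I|\,\mathbf 1_{I^*},\qquad
B(x)=\int_{x_0}^x\sum_I|I^*|\,\mathbf 1_I .
\]
Both integrands are $1$-periodic and take values in $[0,1]$, so $A$ and $B$ are
nondecreasing and $1$-Lipschitz. Furthermore,
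\begin{equation}\label{AB}
A(\varphi(x))=B(x)\qquad\text{for }x\in K,
\end{equation}
since each side equals $\sgn(x-x_0)\sum|I||I^*|$, summed over the gaps between
$x_0$ and $x$. Taking $x=x_0+1$, we see that $A$ and $B$ increase by the same
amount over a period. Hence the function
\[
w(x+iy)=B(x)-A\big(u(x+iy)\big)
\]
is continuous and $1$-periodic on $\overline\Ss_a$, and so bounded. It vanishes
on $K$ by~\eqref{AB}, and $|\nabla w|\le1+|\nabla u|$ by the chain rule. Put
\[
f=u+t\,(1-y/a)\,w .
\]
Since $E[f]\to E[u]>0$ as $t\to0$, we can fix $t\in(0,1)$ such that
\begin{equation}\label{Ef}
E[f]\le2E[u].
\end{equation}

The function $f$ has degree one and equals $u$ on $K$ and on the top. It is
strictly increasing along the top, which $F$ maps homeomorphically with degree
one. It is also strictly increasing along the base, where
\[
f(x)=\big[\varphi(x)-tA(\varphi(x))\big]+tB(x).
\]
To see this, note that $s-tA(s)$ is strictly increasing in $s$, so both summands
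are nondecreasing. Let $x<x'$. If $\varphi(x)<\varphi(x')$, the first summand
strictly increases. If $\varphi(x)=\varphi(x')$, then $\varphi$ is constant on
$(x,x')$. This interval must then meet a gap, and so $B(x)<B(x')$.

We note that on a gap $I=(\alpha,\beta)$
\begin{equation}\label{gap}
f(x)=\varphi(\alpha)+(1-t|I|)\big(\varphi(x)-\varphi(\alpha)\big)+t|I^*|(x-\alpha),
\end{equation}
which is the perturbation used in~\cite[\S3, Step~IV]{IKO}, with $t=1/m$.

\medskip
\textbf{Step V.} (\textit{Harmonic replacement of one coordinate}).
Let $U$ be the harmonic function that Lemma~\ref{Dirichlet} assigns to $f$, and
set
\[
G(x+iy)=U(x+iy)+i\,\frac ba\,y .
\]
This map is continuous, has degree one, and agrees with $F$ on $K$ and on the
top. For $s>0$, the function $U(z+s)-U(z)$ is continuous on the compact cylinder
$\overline\Ss_a/\Z$ and harmonic inside. By Step~IV it is positive on both
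boundary circles, so it is positive everywhere. Thus $U$ is strictly increasing
on each horizontal line, and $G$ maps the line at height $y$ bijectively onto the
line at height $by/a$. It follows that $G$ induces a continuous bijection of
compact cylinders, and so is a homeomorphism of $\overline\Ss_a$ onto
$\overline\Ss_b$.

Finally, $v=0$ on the base and $v=b$ on the top. For almost every $x$,
\[
b^2=\Big(\int_0^a v_y\dd y\Big)^2\le a\int_0^a v_y^2\dd y ,
\]
whence $b^2/a\le E[v]$. By Lemma~\ref{Dirichlet} and~\eqref{Ef},
\[
E[G]=E[U]+\frac{b^2}{a}\le2E[u]+E[v]\le2E[F].
\]
This proves Proposition~\ref{strip}, and Theorem~\ref{Main} follows. \qed

\end{document}
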